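\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\LCT}{\operatorname{LCT}}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Complete regularity thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Han, Liu, and Shokurov that complete regularity thresholds, and in particular $\rr$-complementary thresholds, satisfy the ascending chain condition with no Fano type hypothesis.
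Furthermore, the chain condition holds in all dimensions at once if the coregularity of the complements is at most a fixed number $c$.
For integral divisors and additively closed sets of boundary coefficients, these thresholds are exactly the log canonical thresholds of dimension $c+1$.
Outside the Fano type case, the proof uses the recent log abundance theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An $\rr$-complement of $(X/Z\ni z,B)$ is a boundary $\Theta\geq B$ for which $(X,\Theta)$ is log canonical and $K_X+\Theta$ is $\rr$-linearly trivial over a neighborhood of $z$.
Complements were introduced by Shokurov (see~\cite{Sho00}), and they are a basic tool in the study of Fano varieties and klt singularities~\cite{Bir19}.
The regularity of a complement is the dimension of its dual complex, which is $-1$ in the klt case.
Given an effective divisor $D$, one may ask how much of it fits into a complement of prescribed regularity.
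This is measured by the \emph{complete regularity threshold}
\[
{\rm crt}_r(X/Z\ni z,B;D):=
\sup\left\{ t\geq 0 \;\middle|\;
\begin{array}{l}
(X/Z\ni z,B+tD) \text{ has an $\rr$-complement}\\
\text{of regularity at least $r$}
\end{array}
\right\}.
\]
For $r=-1$, the condition on the regularity is empty, and we obtain the \emph{$\rr$-complementary threshold}.
If in addition $X=Z$, and $K_X+B$ and $D$ are $\rr$-Cartier, we obtain the log canonical threshold.

Log canonical thresholds satisfy the ascending chain condition (ACC), by the work of Hacon, M\textsuperscript{c}Kernan, and Xu~\cite{HMX14}.
Han, Liu, and Shokurov conjectured that the same is true of all complete regularity thresholds~\cite[Conjecture 8.19]{HLS19}.
They proved this when $X$ is of Fano type over $Z$~\cite[Theorem 8.20]{HLS19} (see also~\cite{Sho20}).
Our first theorem settles the conjecture.

\begin{introthm}\label{introthm:acc}
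Let $d\geq 1$ and $-1\leq r\leq d-1$ be integers.
Let $\Gamma\subset [0,1]$ and $\Gamma'\subset [0,\infty)$ satisfy the descending chain condition (DCC).
Then, the thresholds ${\rm crt}_r(X/Z\ni z,B;D)$ with
\[
\dim X=d,\qquad {\rm coeff}(B)\subset \Gamma,\qquad {\rm coeff}(D)\subset\Gamma'
\]
form a set satisfying the ascending chain condition.
In particular, this holds for $\rr$-complementary thresholds.
\end{introthm}

The dimension cannot simply be left out of this statement.
A smooth hypersurface of degree $e>d$ in $\pp^d$ has $\rr$-complementary threshold $(d+1)/e$, so every rational number in $(0,1]$ occurs in some dimension.
However, it suffices to bound the \emph{coregularity} $c=d-1-r$.
We write $\mathcal{T}_c(\Gamma,\Gamma')$ for the set of thresholds defined by complements of coregularity at most $c$, where $X$ now ranges over varieties of all dimensions (see Definition~\ref{def:threshold}).
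To our knowledge, the next theorem is new even for Fano varieties.

\begin{introthm}\label{introthm:coreg}
Let $c\geq 0$ be an integer.
Let $\Gamma\subset [0,1]$ and $\Gamma'\subset [0,\infty)$ be DCC sets.
Then, the set $\mathcal{T}_c(\Gamma,\Gamma')$ satisfies the ascending chain condition.
Moreover, the supremum defining each threshold is attained, and it is rational whenever $B$ and $D$ are $\qq$-divisors.
\end{introthm}

When $D$ is integral, we can identify this set.
Let $\LCT_n(\Gamma)$ be the set of log canonical thresholds of non-zero effective $\qq$-Cartier Weil divisors with respect to $n$-dimensional log canonical pairs with coefficients in $\Gamma$.
We say that $\Gamma\subset[0,1]$ is \emph{additively closed} if it contains $0$, $1$, and every sum of its elements that is at most $1$.
Two examples are $\{0,1\}$ and the set of standard coefficients $\{1-1/m \mid m\in\zz_{>0}\}\cup\{1\}$.

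\begin{introthm}\label{introthm:lct}
Let $c\geq 0$ be an integer, and let $\Gamma\subset[0,1]$ be an additively closed DCC set.
Then, we have that
\[
\mathcal{T}_c(\Gamma,\zz_{>0})=\LCT_{c+1}(\Gamma).
\]
\end{introthm}

For instance, let $D$ be any hypersurface in a projective space of any dimension.
Then, the largest $t$ for which $tD$ is contained in a complement of coregularity zero is the reciprocal of an integer.

Theorem~\ref{introthm:lct} also determines the accumulation points.

\begin{introcor}\label{introcor:accum}
Let $c\geq 1$ be an integer.
Let $\Gamma\subset[0,1]$ be an additively closed set with no accumulation point other than $1$.
Then, the set of accumulation points of $\mathcal{T}_c(\Gamma,\zz_{>0})$ is
\[
\mathcal{T}_{c-1}(\Gamma,\zz_{>0})\setminus\{1\}.
\]
In particular, for these coefficients, every accumulation point of $d$-dimensional $\rr$-complementary thresholds is a $d$-dimensional log canonical threshold.
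\end{introcor}

Another consequence is that the existence of a complement can be tested after decreasing the boundary by a factor that does not depend on the dimension.

\begin{introcor}\label{introcor:stability}
Let $c\geq 0$ be an integer, and let $\Gamma\subset [0,1]$ be a DCC set.
There is $\delta:=\delta(c,\Gamma)\in(0,1)$ with the following property.
If ${\rm coeff}(B)\subset\Gamma$ and $(X/Z\ni z,(1-\delta)B)$ has an $\rr$-complement of coregularity at most $c$, then so does $(X/Z\ni z,B)$.
\end{introcor}

The proof has two parts.
In Section~\ref{sec:thresholds}, we fix a dlt model of one complement and put all its reduced components into the boundary.
On this model, we run an anticanonical minimal model program at the threshold.
The obstruction to going past the threshold then appears as a log Calabi--Yau fibration with a horizontal component coming from $D$.
The general fiber of this fibration may be klt and of arbitrarily large dimension, since the small log canonical centers may all lie in special fibers.
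In Section~\ref{sec:fibrations}, we carry the horizontal component down to dimension at most $c$ by repeated adjunction.

Several of the techniques are known.
The use of good minimal models to run anticanonical programs on varieties that are not of Fano type appears in the work of Chen, Han, and Xue on complements of threefolds~\cite{CHX22}.
The closest earlier result to Theorem~\ref{introthm:coreg} is the ACC for log canonical thresholds of bounded coregularity, due to Figueroa, Moraga, and Peng~\cite{FMP22}.
Section~\ref{sec:fibrations} adapts their inductive adjunction to fibrations, using the coefficient bookkeeping of~\cite{MP04,HMX14}.
The device of running a $(-T)$-MMP so that a log canonical place $T$ comes to contain a whole fiber is used in~\cite[Section 2]{Mor21}.

We use the log abundance theorem of 2026, stated in Theorem~\ref{thm:abundance}, as a black box.
It enters only in Step 1 of the proof of Theorem~\ref{thm:fixed-model}.
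When $X$ is of Fano type over $Z$, it can be replaced there by~\cite{BCHM10}.

\section{Preliminaries}

This section collects what we need about complements, minimal models, and adjunction.
We work over $\cc$, and varieties are normal and quasi-projective.
Divisors have real coefficients.
A \emph{contraction} is a projective morphism $f\colon X\rightarrow Z$ with $f_*\mathcal{O}_X=\mathcal{O}_Z$.
For the singularities of pairs, we follow~\cite{KM98,Kol13}.
Dlt modifications are always taken to be $\qq$-factorial.

\subsection{Coregularity}

We begin with the invariant that replaces the dimension in our statements.
Let $X\rightarrow Z$ be a contraction, and let $z\in Z$ be a point, not necessarily closed.
A subvariety of a projective birational model of $X$ over $Z$ \emph{lies over $z$} if its image in $Z$ contains $z$.
A property holds \emph{near $z$} if it holds after replacing $Z$ by an open neighborhood of $z$.

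\begin{definition}\label{def:coreg}
Let $(X,\Delta)$ be a log canonical (lc) pair.
Let $p\colon \widetilde X\rightarrow X$ be a log resolution, and write $K_{\widetilde X}+\widetilde\Delta=p^*(K_X+\Delta)$.
A \emph{stratum} is either $\widetilde X$ itself or an irreducible component of an intersection of components of $\widetilde\Delta$ with coefficient one.
The \emph{coregularity} of $(X,\Delta)$ is the smallest dimension of a stratum.
The \emph{coregularity over $z$} is the smallest dimension of a stratum lying over $z$.
In both cases, the \emph{regularity} is $\dim X-1$ minus the coregularity.
\end{definition}

These numbers do not depend on the resolution~\cite[Proposition 11]{dFKX17}.
Hence, they agree for crepant birational pairs.
If $(X,\Delta)$ is dlt, they can be computed from the strata of $\lfloor\Delta\rfloor$ on $X$ itself.

\begin{lemma}\label{lem:linking}
Let $(Y,\Theta)$ be a $\qq$-factorial dlt pair, and let $Y\rightarrow Z$ be a contraction with $K_Y+\Theta\sim_{\rr,Z}0$.
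Assume that the coregularity over $z$ is at most $c$.
Then, every component $E$ of $\lfloor\Theta\rfloor$ lying over $z$ contains a stratum of dimension at most $c$.
\end{lemma}

\begin{proof}
Consider the divisors $\Theta'$ supported on $\supp\Theta$ that have coefficient one along $\lfloor\Theta\rfloor$ and satisfy $K_Y+\Theta'\sim_{\rr,Z}0$.
They form a rational affine space.
A rational point of this space close to $\Theta$ is a dlt boundary with the same strata.
Thus, we may assume that $\Theta$ is a $\qq$-divisor and $K_Y+\Theta\sim_{\qq,Z}0$.

Let $V$ be a stratum of smallest dimension among those lying over $z$.
By~\cite[Theorem 4.40]{Kol13}, every stratum lying over $z$ contains a stratum that is $\pp^1$-linked to $V$, and hence birational to $V$.
We apply this to $E$.
\end{proof}

\begin{lemma}\label{lem:keep-strata}
Let $(Y,\Theta)$ be a dlt pair of coregularity at most $c$ over $z$.
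If $(Y,\Theta')$ is lc and $\Theta'\geq\lfloor\Theta\rfloor$, then $(Y,\Theta')$ has coregularity at most $c$ over $z$.
\end{lemma}

\begin{proof}
Let $V$ be a stratum of $(Y,\Theta)$ lying over $z$ with $\dim V\leq c$.
The pair $(Y,\lfloor\Theta\rfloor)$ has simple normal crossings at the generic point of $V$.
Since $(Y,\Theta')$ is lc, the effective divisor $\Theta'-\lfloor\Theta\rfloor$ does not contain $V$.
Hence, $V$ gives a stratum on any log resolution of $(Y,\Theta')$ that is an isomorphism at its generic point.
\end{proof}

\subsection{Complements and thresholds}

Next, we define the thresholds and explain how complements pass between birational models.

\begin{definition}\label{def:threshold}
Let $X\rightarrow Z$ be a contraction, let $z\in Z$, and let $B\geq 0$ be a divisor on $X$.
An \emph{$\rr$-complement} of $(X/Z\ni z,B)$ is a divisor $\Theta$ such that, near $z$, we have $\Theta\geq B$, the pair $(X,\Theta)$ is lc, and $K_X+\Theta\sim_{\rr,Z}0$.
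Its coregularity is the coregularity of $(X,\Theta)$ over $z$.

Assume that $(X/Z\ni z,B)$ has an $\rr$-complement of coregularity at most $c$.
Let $D\geq 0$ be a divisor with a component lying over $z$.
We define
\[
t_c(X/Z\ni z,B;D)\in[0,\infty)
\]
to be the supremum of the numbers $t\geq 0$ for which $(X/Z\ni z,B+tD)$ has an $\rr$-complement of coregularity at most $c$.
The set $\mathcal{T}_c(\Gamma,\Gamma')$ consists of all these suprema with ${\rm coeff}(B)\subset\Gamma$ and ${\rm coeff}(D)\subset\Gamma'$.
\end{definition}

If $\dim X=d$, then ${\rm crt}_r=t_{d-1-r}$.
We do not need $K_X+B$ or $D$ to be $\rr$-Cartier.

Suppose that $Z$ is affine and that $L$ is semiample over $Z$.
By a \emph{general divisor} $G\sim_\rr L$, we mean a combination, with coefficients in $(0,1)$, of general members of base point free linear systems.
Adding $G$ to an lc or dlt boundary preserves that property.
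It also preserves the strata on any log resolution or dlt modification chosen in advance.

\begin{lemma}\label{lem:transfer}
Let $\phi\colon Y\dashrightarrow Y'$ be a birational contraction of $\qq$-factorial varieties projective over $Z$.
Let $B\geq 0$ be a divisor on $Y$, and set $B':=\phi_*B$.
\begin{enumerate}
\item If $(Y/Z\ni z,B)$ has an $\rr$-complement, then $(Y',B')$ is lc near $z$.
\item Assume that $\phi$ is a sequence of steps of a $-(K_Y+B)$-MMP over $Z$, that $(Y',B')$ is lc near $z$, and that $-(K_{Y'}+B')$ is semiample over $Z$.
Then, $(Y/Z\ni z,B)$ has an $\rr$-complement whose coregularity equals the coregularity of $(Y',B')$ over $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We shrink $Z$ as needed.
If $\Theta$ is an $\rr$-complement of $(Y/Z\ni z,B)$, then $(Y',\phi_*\Theta)$ is crepant to $(Y,\Theta)$, since $K_Y+\Theta\sim_{\rr,Z}0$.
So it is lc.
As $B'\leq\phi_*\Theta$, we obtain (1).

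For (2), let $p\colon \widetilde Y\rightarrow Y$ and $q\colon \widetilde Y\rightarrow Y'$ be a common resolution.
We have that
\[
q^*(K_{Y'}+B')=p^*(K_Y+B)+F
\]
with $F\geq 0$.
Let $G\sim_\rr -(K_{Y'}+B')$ be general, and set $\Theta:=B+p_*F+p_*q^*G$.
Then, $K_Y+\Theta$ is the push-forward of $q^*(K_{Y'}+B'+G)\sim_{\rr,Z}0$.
Hence, $(Y,\Theta)$ is crepant to the lc pair $(Y',B'+G)$, and $\Theta$ is the required complement.
\end{proof}

\subsection{Good minimal models}

We need two termination statements.
The first one does not depend on abundance.
It combines~\cite[Theorem 1.1]{Has19}, which extends results of~\cite{Bir12,HX13} to real coefficients, with~\cite[Theorem 1.7]{HH20}.

\begin{theorem}\label{thm:special-mmp}
Let $X$ be a $\qq$-factorial klt variety, projective over $W$.
Let $B,A\geq 0$ be divisors such that $(X,B+A)$ is lc and $K_X+B+A\sim_{\rr,W}0$.
Then, some $(K_X+B)$-MMP over $W$ ends either with a Mori fiber space or with a model on which $K_X+B$ is semiample over $W$.
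\end{theorem}

The second one rests on the following theorem.
For the existence of minimal models see~\cite{OAI26}, and for log abundance see~\cite{LA26}.

\begin{theorem}\label{thm:abundance}
Let $(X,B)$ be a projective lc pair such that $B$ is a $\qq$-divisor.
If $K_X+B$ is pseudo-effective, then $(X,B)$ has a log minimal model.
If $K_X+B$ is nef, then it is semiample.
\end{theorem}

The passage to real coefficients and to the relative setting is standard.

\begin{corollary}\label{cor:gmm}
Let $(X,B)$ be a $\qq$-factorial dlt pair, projective over $Z$, with $K_X+B$ pseudo-effective over $Z$.
Then, some $(K_X+B)$-MMP over $Z$ ends with a model on which $K_X+B$ is semiample over $Z$.
\end{corollary}

\begin{proof}
By~\cite[Theorem 1.7]{HH20}, it is enough to find a good log minimal model over $Z$.

Assume first that $Z$ is a point.
Theorem~\ref{thm:abundance} gives non-vanishing for smooth projective varieties.
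Hence, log minimal models exist for real boundaries by~\cite[Theorem 1.4]{Has18}.
A nef dlt adjoint divisor is a convex combination of nef lc adjoint divisors with rational boundaries~\cite[Proposition 3.2]{Bir11}.
So it is semiample by Theorem~\ref{thm:abundance}.

In general, we compactify $Z$ to a projective variety $\overline Z$ and take a projective lc closure of $(X,B)$ over $\overline Z$~\cite[Corollary 1.3]{Has19}.
Let $(\overline X,\overline B)$ be a dlt modification of this closure.
Let $A$ be a general divisor $\rr$-linearly equivalent to the pull-back of $2\dim X+1$ times a very ample divisor on $\overline Z$.
By the projective case and~\cite[Theorem 1.7]{HH20}, some $(K_{\overline X}+\overline B+A)$-MMP ends with a good minimal model or a Mori fiber space.
By the bound on the lengths of extremal rays, all its contractions are over $\overline Z$.
Pseudo-effectivity over $Z$ excludes a Mori fiber space.
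Restricting the outcome to $Z$ gives the desired model.
\end{proof}

\subsection{Marked coefficients}

We keep track of the threshold through adjunction as in~\cite{MP04} and~\cite[Section 11]{HMX14}.
From now on, $\Gamma\subset[0,1]$ and $\Gamma'\subset[0,\infty)$ are DCC sets.
Let $\Sigma$ and $\Sigma'$ be the sets of finite sums of elements of $\Gamma\cup\{1\}$ and of $\Gamma'$, respectively, including the empty sum.
Both satisfy the DCC.

\begin{definition}
Let $t>0$.
A \emph{$t$-coefficient} is a number $b\in[0,1]$ together with an expression
\begin{equation}\label{eq:coefficient}
b=\frac{m-1+f+tg}{m},\qquad m\in\zz_{>0},\quad f\in\Sigma,\quad g\in\Sigma'.
\end{equation}
It is \emph{marked} if $g>0$.
A \emph{$t$-pair} is an lc pair whose boundary coefficients are $t$-coefficients.
A component of the boundary is \emph{marked} if its coefficient is.
\end{definition}

A dlt modification of a $t$-pair is again a $t$-pair, in which the exceptional divisors are unmarked.

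\begin{lemma}\label{lem:sum}
Let $b_1,\dots,b_k$ be $t$-coefficients whose sum $s$ is at most $1$.
Then, $s$ is a $t$-coefficient, and it is marked if some $b_i$ is marked.
\end{lemma}

\begin{proof}
Write $b_i=(m_i-1+x_i)/m_i$ with $x_i=f_i+tg_i$.
If $m_i\geq 2$, then $b_i\geq 1/2$, with equality only if $x_i=0$.
Thus, if two of the $m_i$ are at least $2$, then all the $x_i$ vanish and $s=1$.
In this case no $b_i$ is marked, and we take $m=f=1$ and $g=0$.
Otherwise, we may assume that $m_i=1$ for $i\geq 2$, and then
\[
s=\frac{m_1-1+x_1+m_1(x_2+\dots+x_k)}{m_1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:adjunction}
Let $(X,\Delta)$ be a $\qq$-factorial $t$-pair, and let $T$ be an unmarked component of $\lfloor\Delta\rfloor$.
Let $(T^\nu,\Delta_T)$ be obtained by adjunction to the normalization of $T$.
Then, $(T^\nu,\Delta_T)$ is a $t$-pair, and every prime divisor of $T^\nu$ that maps into a marked component of $\Delta$ is marked.
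\end{lemma}

\begin{proof}
The pair $(T^\nu,\Delta_T)$ is lc.
Let $P$ be a prime divisor on $T^\nu$, and let $\xi\in X$ be the generic point of its image.
We use the description of the different in~\cite[Chapter 16]{Kol92}.

If $(X,T)$ is not plt at $\xi$, then no other component of $\Delta$ contains $\xi$, and $P$ has coefficient $1$.

If $(X,T)$ is plt at $\xi$, then $P$ has coefficient $(l-1+s)/l$ with $l\in\zz_{>0}$ and $s=\sum r_ib_i$.
Here, the $b_i$ are the coefficients of the components of $\Delta-T$ containing $\xi$, and the $r_i$ are positive integers.
Log canonicity gives $s\leq 1$.
By Lemma~\ref{lem:sum}, we can write $s$ in the form~\eqref{eq:coefficient}, with $g>0$ if some $b_i$ is marked.
Then, the coefficient of $P$ equals $(lm-1+f+tg)/lm$.
\end{proof}

\begin{definition}
Let $\mathcal{N}_0$ be the set of $t>0$ such that $f+tg=1$ for some $f\in\Sigma$ and some positive $g\in\Sigma'$.
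For $c\geq 1$, let $\mathcal{N}_c$ be the union of $\mathcal{N}_0$ and the set of $t>0$ for which there is a projective $t$-pair $(F,\Delta_F)$ with a marked component such that $\dim F\leq c$ and $K_F+\Delta_F\equiv 0$.
\end{definition}

Observe that if a marked $t$-coefficient equals $1$, then $t\in\mathcal{N}_0$.

\begin{lemma}\label{lem:N-acc}
The set $\mathcal{N}_c$ satisfies the ACC.
If $\Gamma$ and $\Gamma'$ consist of rational numbers, then so does $\mathcal{N}_c$.
\end{lemma}

\begin{proof}
Suppose that $t_1<t_2<\cdots$ belong to $\mathcal{N}_c$.
The $t_i$-coefficients, for all $i$ together, form a DCC set.
By the global ACC~\cite[Theorem 1.5]{HMX14}, only finitely many elements of a DCC set occur as coefficients of numerically trivial projective lc pairs of dimension at most $c$.
Thus, after passing to a subsequence, there is a constant $b\in[0,1]$ with
\[
b=\frac{m_i-1+f_i+t_ig_i}{m_i}\quad\text{and}\quad g_i>0
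\]
for every $i$.
This includes the case $t_i\in\mathcal{N}_0$, where $b=1$.
The non-negative numbers $f_i+t_ig_i=1-m_i(1-b)$ take only finitely many values.
On the other hand, along a further subsequence both $f_i$ and $g_i$ are non-decreasing, so $f_i+t_ig_i$ is strictly increasing.
This is a contradiction.

The last claim is clear for $\mathcal{N}_0$.
For a pair $(F,\Delta_F)$ as in the definition, we intersect $K_F+\Delta_F\equiv 0$ with a general complete intersection curve.
This gives a linear equation for $t$ with rational coefficients, in which the coefficient of $t$ is positive.
\end{proof}

\section{Log Calabi--Yau fibrations of bounded coregularity}
\label{sec:fibrations}

The goal of this section is to show that the horizontal coefficients of a log Calabi--Yau fibration are controlled by the coregularity of the total space.
We make no assumption on the coregularity of the general fiber.

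\begin{theorem}\label{thm:fibration}
Let $(X,\Delta)$ be a $t$-pair of coregularity at most $c$.
Let $f\colon X\rightarrow W$ be a contraction with $K_X+\Delta\sim_{\rr,W}0$.
If a marked component of $\Delta$ dominates $W$, then $t\in\mathcal{N}_c$.
\end{theorem}

\begin{proof}
We argue by induction on $\dim X$.
After a dlt modification, we may assume that $(X,\Delta)$ is $\qq$-factorial and dlt.
We may also assume that all marked coefficients are less than $1$, since otherwise $t\in\mathcal{N}_0$.
Let $P$ be a marked component dominating $W$.
Its existence implies that $\dim X>\dim W$.

If $\dim X\leq c$, then the restriction of $(X,\Delta)$ to a general fiber of $f$ shows that $t\in\mathcal{N}_c$.
So we assume that $\dim X>c$.
Then, some component $T$ of $\lfloor\Delta\rfloor$ contains a stratum of dimension at most $c$.
The divisor $T$ is unmarked, so $T\neq P$.
The dlt pair $(T,\Delta_T)$ obtained by adjunction has coregularity at most $c$.

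By Theorem~\ref{thm:special-mmp}, there is a terminating MMP over $W$ for
\[
K_X+\Delta-T\sim_{\rr,W}-T.
\]
Denote its models by $X=X_0,\dots,X_k$, with contractions $f_i\colon X_i\rightarrow W$.
Let $\Delta_i$, $T_i$, and $P_i$ be the push-forwards to $X_i$.
Each $(X_i,\Delta_i)$ is a $\qq$-factorial $t$-pair crepant to $(X,\Delta)$.
Every contracted ray is positive on $T_i$, so $T$ is never contracted.

We claim that either $t\in\mathcal{N}_0$, or there is an index $i$ with $P_i\neq 0$ and
\begin{equation}\label{eq:meet}
f_i(T_i\cap P_i)=f_i(T_i).
\end{equation}
There are three cases.

\medskip

\textit{Case 1:} A step $X_i\rightarrow X_{i+1}$ contracts $P_i$.

The fibers of $P_i$ over its image in $X_{i+1}$ have positive dimension, and $T_i$ is ample on them.
Hence, $T_i\cap P_i$ surjects onto this image, and therefore onto $W$.
This gives~\eqref{eq:meet}.

\medskip

\textit{Case 2:} The divisor $P$ is not contracted, and $-T_k$ is nef over $W$.

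Every fiber of $f_k$ that meets $T_k$ is contained in $T_k$.
Otherwise, being connected, the fiber would contain a curve that meets $T_k$ and does not lie in it.
Such a curve has positive intersection with $T_k$, which is impossible.
Since $P_k$ meets every fiber of $f_k$, we obtain~\eqref{eq:meet} with $i=k$.

\medskip

\textit{Case 3:} The divisor $P$ is not contracted, and the MMP ends with a Mori fiber space $h\colon X_k\rightarrow W'$ over $W$.

The divisor $T_k$ is ample over $W'$.
If $P_k$ does not dominate $W'$, then it is numerically trivial over $W'$, so it is a union of fibers of $h$.
Each of these fibers meets $T_k$.
Hence, $T_k\cap P_k$ surjects onto $h(P_k)$, and so onto $W$.

If $P_k$ dominates $W'$, then it is also ample over $W'$.
When the general fiber of $h$ has dimension at least two, the divisors $T_k$ and $P_k$ meet on it, and~\eqref{eq:meet} follows.
Otherwise, the general fiber is a smooth rational curve $C$ with $\Delta_k\cdot C=2$.
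Since $P_k\cdot C>0$, we must have $T_k\cdot C=1$.
Thus, the coefficients of $(\Delta_k-T_k)|_C$ add up to $1$, and one of them is marked.
By Lemma~\ref{lem:sum}, we have that $t\in\mathcal{N}_0$.
This proves the claim.

\medskip

Now, assume that~\eqref{eq:meet} holds.
Let $(T_i^\nu,\Delta_{T_i})$ be obtained from $(X_i,\Delta_i)$ by adjunction.
It is crepant birational to $(T,\Delta_T)$, as one sees by restricting to the strict transform of $T$ on a common log resolution.
Hence, its coregularity is at most $c$.
Let $T_i^\nu\rightarrow W_T$ be the contraction in the Stein factorization of $T_i^\nu\rightarrow W$.
Then, we have that $K_{T_i^\nu}+\Delta_{T_i}\sim_{\rr,W_T}0$.

Since $P_i$ is $\qq$-Cartier, its preimage in $T_i^\nu$ has pure codimension one.
By~\eqref{eq:meet}, some component of this preimage maps onto $f_i(T_i)$, and so it dominates $W_T$.
By Lemma~\ref{lem:adjunction}, the pair $(T_i^\nu,\Delta_{T_i})$ is a $t$-pair in which this component is marked.
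The induction hypothesis gives $t\in\mathcal{N}_c$.
\end{proof}

\section{Complete regularity thresholds}
\label{sec:thresholds}

We now prove the statements of the introduction.
Different values of $t$ may call for complements with unrelated dual complexes.
For this reason, we first treat the complements that contain a fixed reduced divisor on a fixed dlt model.

\begin{theorem}\label{thm:fixed-model}
Let $Y\rightarrow Z$ be a contraction, and let $z\in Z$.
Let $(Y,\Theta)$ be a $\qq$-factorial dlt pair of coregularity at most $c$ over $z$ with $K_Y+\Theta\sim_{\rr,Z}0$.
Set $S:=\lfloor\Theta\rfloor$.
Let $B,D\geq 0$ be divisors with coefficients in $\Gamma$ and $\Gamma'$, respectively, and write
\[
\Delta_t:=S+B+tD.
\]
Assume that a component of $D$ lies over $z$, and that $\Delta_{t_1}\leq\Theta$ for some $t_1>0$.
Define
\[
\tau:=\sup\{t\geq 0\mid (Y/Z\ni z,\Delta_t)\text{ has an $\rr$-complement}\}.
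\]
Then, $(Y/Z\ni z,\Delta_\tau)$ has an $\rr$-complement, and $\tau\in\mathcal{N}_c$.
\end{theorem}

\begin{proof}
We have that $t_1\leq\tau<\infty$.
The divisors $B$ and $D$ are supported on $\supp(\Theta-S)$, so they have no component in common with $S$.
Set $L_t:=-(K_Y+\Delta_t)$.
We shrink $Z$ around $z$ finitely many times during the proof, which does not change $\tau$.
Push-forwards to the models $Y'$ and $Y''$ below are denoted by one and two primes, respectively.

\medskip

\textit{Step 1:} We construct a good minimal model of $L_\tau$ and show that the supremum is attained.

\medskip

The divisor $\Theta-\Delta_\tau$ need not be effective.
However, it is supported on $\supp(\Theta-S)$, which contains no lc center of $(Y,\Theta)$.
Hence, for small $\eta>0$, the divisor $\Theta+\eta(\Theta-\Delta_\tau)$ is a dlt boundary, and
\[
K_Y+\Theta+\eta(\Theta-\Delta_\tau)\sim_{\rr,Z}\eta L_\tau.
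\]
For $0\leq t<\tau$, the divisor $L_t$ is $\rr$-linearly equivalent to an effective divisor over the generic point of $Z$.
So $L_\tau$ is pseudo-effective over $Z$.
By Corollary~\ref{cor:gmm}, there is an $L_\tau$-MMP $Y\dashrightarrow Y'$ over $Z$ such that $L'_\tau$ is semiample over $Z$.
The variety $Y'$ is $\qq$-factorial and klt.

By Lemma~\ref{lem:transfer}(1), the pair $(Y',\Delta'_t)$ is lc near $z$ for each $0\leq t<\tau$.
On a fixed log resolution of $(Y',\Delta'_\tau)$, being lc near $z$ amounts to finitely many non-strict affine inequalities in $t$, one for each boundary or exceptional divisor lying over $z$.
Hence, $(Y',\Delta'_\tau)$ is lc near $z$, and we shrink $Z$ so that it is lc.

By Lemma~\ref{lem:transfer}(2), the pair $(Y/Z\ni z,\Delta_\tau)$ has an $\rr$-complement whose coregularity is that of $(Y',\Delta'_\tau)$ over $z$.
This complement contains $S$.
By Lemma~\ref{lem:keep-strata}, we conclude that $(Y',\Delta'_\tau)$ has coregularity at most $c$ over $z$.
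It is a $\tau$-pair whose marked components are the components of $D'$.

Let $f\colon Y'\rightarrow W$ be the contraction over $Z$ defined by $L'_\tau$.
Thus, we have $L'_\tau\sim_\rr f^*A$, where $A$ is ample over $Z$.
If a component of $D'$ dominates $W$, then $\tau\in\mathcal{N}_c$ by Theorem~\ref{thm:fibration}.
For the rest of the proof, we assume that no component of $D'$ dominates $W$.

\medskip

\textit{Step 2:} We construct a model on which $\tau$ is a log canonical threshold.

\medskip

We have that $K_{Y'}+\Delta'_0\sim_{\rr,W}-\tau D'$, and this divisor is trivial on the generic fiber of $f$.
By Theorem~\ref{thm:special-mmp}, there is a $(-D')$-MMP $Y'\dashrightarrow Y''$ over $W$ such that $-D''$ is semiample over $W$.
Its steps are trivial for $L'_\tau$.
Hence, $(Y'',\Delta''_\tau)$ is crepant to $(Y',\Delta'_\tau)$, so it is a $\tau$-pair of coregularity at most $c$ over $z$.
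Moreover, $L''_\tau$ is $\rr$-linearly equivalent to the pull-back of $A$.

Let $\eta>0$ be small.
Since $A$ is ample over $Z$ and $-D''$ is semiample over $W$, the divisor
\[
L''_{\tau+\eta}=L''_\tau-\eta D''
\]
is semiample over $Z$.
Furthermore, $Y\dashrightarrow Y''$ is a sequence of steps of an $L_{\tau+\eta}$-MMP over $Z$.
Indeed, the finitely many steps of $Y\dashrightarrow Y'$ are negative for $L_\tau$, and this is an open condition.
The steps of $Y'\dashrightarrow Y''$ are trivial for $L_\tau$ and negative for $-D$.

If $(Y'',\Delta''_{\tau+\eta})$ were lc near $z$, then Lemma~\ref{lem:transfer}(2) would give an $\rr$-complement of $(Y/Z\ni z,\Delta_{\tau+\eta})$.
This contradicts the definition of $\tau$.
So this pair fails to be lc near $z$ for every small $\eta>0$.
Looking at a log resolution, we find an lc place $E_0$ of $(Y'',\Delta''_\tau)$ that lies over $z$ and satisfies
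\begin{equation}\label{eq:positive-order}
{\rm ord}_{E_0}(D'')>0.
\end{equation}

\medskip

\textit{Step 3:} We produce a fibration to which Theorem~\ref{thm:fibration} applies.

\medskip

If a component of $D''$ has coefficient one in $\Delta''_\tau$, then $\tau\in\mathcal{N}_0$.
So we assume that this does not happen.
Let $\pi\colon(\widehat Y,\widehat\Delta)\rightarrow(Y'',\Delta''_\tau)$ be a dlt modification.
We shrink $Z$ so that it is affine and all the strata of $(\widehat Y,\widehat\Delta)$ lie over $z$.
Write
\[
\pi^*D''=\widehat D+F,
\]
where $\widehat D$ is the strict transform of $D''$ and $F\geq 0$ is exceptional.
No component of $\widehat D$ has coefficient one in $\widehat\Delta$, so $\widehat D$ contains no lc center of this dlt pair.
Hence, ${\rm ord}_{E_0}(\widehat D)=0$, and~\eqref{eq:positive-order} gives $F\neq 0$.

By the negativity lemma~\cite[Lemma 3.6.2]{BCHM10}, some component $E$ of $F$ is covered by curves $C$ that are contracted by $\pi$ and satisfy $F\cdot C<0$.
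For these curves, we have that $\widehat D\cdot C>0$.
Therefore,
\begin{equation}\label{eq:dominates}
\pi(E\cap\supp\widehat D)=\pi(E).
\end{equation}
The divisor $E$ is an unmarked component of $\lfloor\widehat\Delta\rfloor$, and it is normal.
Let $(E,\Delta_E)$ be the dlt pair obtained by adjunction.
Let $E\rightarrow W_E$ be the contraction in the Stein factorization of $\pi|_E$.
Since $K_{\widehat Y}+\widehat\Delta$ is pulled back from $Y''$, we have that $K_E+\Delta_E\sim_{\rr,W_E}0$.
By Lemma~\ref{lem:adjunction} and~\eqref{eq:dominates}, the pair $(E,\Delta_E)$ is a $\tau$-pair with a marked component dominating $W_E$.

It remains to bound its coregularity.
Let $G\sim_\rr\pi^*L''_\tau$ be a general divisor.
Then, $(\widehat Y,\widehat\Delta+G)$ is dlt, it has the same strata as $(\widehat Y,\widehat\Delta)$, and
\[
K_{\widehat Y}+\widehat\Delta+G\sim_{\rr,Z}0.
\]
Its coregularity over $z$ is at most $c$, and $E$ lies over $z$.
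By Lemma~\ref{lem:linking}, the divisor $E$ contains a stratum of dimension at most $c$.
So $(E,\Delta_E)$ has coregularity at most $c$.
Applying Theorem~\ref{thm:fibration} to $E\rightarrow W_E$, we conclude that $\tau\in\mathcal{N}_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:coreg}]
Let $t^*:=t_c(X/Z\ni z,B;D)$.
We show that the supremum is attained and that
\begin{equation}\label{eq:inclusion}
t^*\in\mathcal{N}_c\cup\{0\}.
\end{equation}
Both are clear if $t^*=0$, so we assume that $t^*>0$.
Call $t$ \emph{admissible} if $(X/Z\ni z,B+tD)$ has an $\rr$-complement of coregularity at most $c$.

We claim that for each admissible $t_1>0$, there is an admissible $t_2\geq t_1$ in $\mathcal{N}_c$.
Let $\Theta\geq B+t_1D$ be an $\rr$-complement of coregularity at most $c$.
We shrink $Z$ so that the defining conditions of the complement hold over all of $Z$, and so that all the components of $D$ lie over $z$.
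Let $(Y,\Theta_Y)$ be a dlt modification of $(X,\Theta)$, and set $S:=\lfloor\Theta_Y\rfloor$.
Let $B_Y$ and $D_Y$ be obtained from the strict transforms of $B$ and $D$ by deleting the components of $S$.
Then, we have that
\[
S+B_Y+t_1D_Y\leq\Theta_Y.
\]
If $D_Y\neq 0$, let $\tau\in\mathcal{N}_c$ be the number given by Theorem~\ref{thm:fixed-model} for these data.
If $D_Y=0$, set $\tau:=\infty$.
To account for the deleted components, define
\[
\tau':=\min_P\frac{1-{\rm coeff}_P(B)}{{\rm coeff}_P(D)},
\]
where $P$ runs over the common components of $D$ and $\lfloor\Theta\rfloor$.
If there are none, set $\tau':=\infty$.
We have that $\tau'\geq t_1$, and $\tau'\in\mathcal{N}_0$ when it is finite.

Since $D\neq 0$, the number $t_2:=\min\{\tau,\tau'\}$ is finite.
It belongs to $\mathcal{N}_c$, and it is at least $t_1$.
As $t_2\leq\tau$, the pair $(Y/Z\ni z,S+B_Y+t_2D_Y)$ has an $\rr$-complement.
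By Lemma~\ref{lem:keep-strata}, this complement has coregularity at most $c$.
Its push-forward to $X$ is crepant to it, and it contains $B+t_2D$ because $t_2\leq\tau'$.
Thus, $t_2$ is admissible, which proves the claim.

By the claim, $t^*$ is the supremum of the admissible elements of $\mathcal{N}_c$.
By Lemma~\ref{lem:N-acc}, this set has a largest element.
Hence, $t^*$ is admissible and~\eqref{eq:inclusion} holds.
The ascending chain condition now follows from Lemma~\ref{lem:N-acc}.
So does the rationality statement, if we take $\Gamma$ and $\Gamma'$ to be the sets of coefficients of $B$ and $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:acc}]
The thresholds in the statement belong to $\mathcal{T}_{d-1-r}(\Gamma,\Gamma')$.
This set satisfies the ascending chain condition by Theorem~\ref{introthm:coreg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:lct}]
Here $\Gamma'=\zz_{>0}$, and the elements of $\Sigma$ that are at most $1$ form the set $\Gamma$.
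By definition, we have that $\mathcal{N}_0\cup\{0\}=\LCT_1(\Gamma)$.
For $n\geq 1$, by~\cite[Proposition 11.5]{HMX14}, if there is a numerically trivial projective $t$-pair of dimension $n$ with a marked component, then $t\in\LCT_{n+1}(\Gamma)$.
Taking products with $\mathbb{A}^1$ shows that $\LCT_n(\Gamma)\subset\LCT_{n+1}(\Gamma)$.
Together with~\eqref{eq:inclusion}, this gives
\[
\mathcal{T}_c(\Gamma,\zz_{>0})\subset\mathcal{N}_c\cup\{0\}\subset\LCT_{c+1}(\Gamma).
\]

Conversely, let $t$ be the log canonical threshold of $D$ with respect to a pair $(X,B)$ of dimension $c+1$, as in the definition of $\LCT_{c+1}(\Gamma)$.
Choose a point $x$ on an lc center of $(X,B+tD)$ contained in $\supp D$.
We take $Z=X$ and $z=x$.
Then, $B+tD$ is an $\rr$-complement of itself.
It is not klt at $x$, so its coregularity is at most $c$.
For $t'>t$, the pair $(X,B+t'D)$ is not lc at $x$, so it has no $\rr$-complement.
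Hence, we have that $t=t_c(X/X\ni x,B;D)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{introcor:accum}]
The set $\Gamma$ satisfies the DCC.
By~\cite[Theorem 1.11]{HMX14}, the set of accumulation points of $\LCT_{c+1}(\Gamma)$ is $\LCT_c(\Gamma)\setminus\{1\}$.
The first claim follows by applying Theorem~\ref{introthm:lct} to $c$ and to $c-1$.
The second claim follows because the $d$-dimensional $\rr$-complementary thresholds lie in $\mathcal{T}_d(\Gamma,\zz_{>0})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{introcor:stability}]
By Theorem~\ref{introthm:coreg}, we can choose $\delta\in(0,1)$ such that $\mathcal{T}_c(\{0\},\Gamma)$ does not meet $[1-\delta,1)$.
If no component of $B$ lies over $z$, there is nothing to prove.
Otherwise, the threshold $t_c(X/Z\ni z,0;B)$ is at least $1-\delta$, and hence at least $1$.
Since the threshold is attained, $(X/Z\ni z,B)$ has an $\rr$-complement of coregularity at most $c$.
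\end{proof}

\end{document}
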